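\documentclass{amsart}
\usepackage{amssymb}
\title[Generators and relations for Coleman power series]{Generators and relations for Coleman power series in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{MSC-classification: 11S31, 11S15, 11R23.\\ \indent Keywords: Coleman power series, Iwasawa algebra, ramification, digit expansions}
\newcommand{\AAA}{{\mathcal{A}}}
\newcommand{\MMM}{{\mathcal{M}}}
\newcommand{\OO}{{\mathcal{O}}}
\newcommand{\NN}{{\mathbb{N}}}
\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\Fbar}{{\overline{\mathbb{F}}_p}}
\newcommand{\cc}{{\mathbf{c}}}
\newcommand{\ee}{{\mathbf{e}}}
\newcommand{\one}{{\mathbf{1}}}
\newcommand{\mm}{{\mathfrak{m}}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\pr}{pr}
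\newtheorem{Proposition}[subsection]{Proposition}
\newtheorem{Theorem}[subsection]{Theorem}
\newtheorem{Corollary}[subsection]{Corollary}
\newtheorem{Lemma}[subsection]{Lemma}
\begin{document}
\begin{abstract}
We determine the module of Coleman power series of a Lubin--Tate tower over a local field of characteristic $p$. Over the (non-noetherian) Iwasawa algebra it is the direct sum of the augmentation ideal, the module of relations of that ideal, and a free module, and we write down the isomorphism. We also find a minimal set of generators of the form $1+\alpha X^m$. The degrees $m$ are certain magic numbers in the sense of Goss, together with a second explicit family coming from the ramification of commutators. This solves in characteristic $p$ the structure problem posed by G.~W.~Anderson, and it solves his problem on generators for $\FF_q[[X]]^\times$.
\end{abstract}
\maketitle

\section{Introduction}
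\subsection{Overview and motivation}
The norm-coherent units of a Lubin--Tate tower, or equivalently their Coleman power series \cite{Coleman}, form a module over the Iwasawa algebra of the tower. For the cyclotomic tower over $\QQ_p$, Coleman \cite{ColemanCirc} showed by an explicit construction that this module is close to being free of rank one. Anderson \cite{Anderson} asked for an equally complete description in general, and he began the study of base fields of characteristic $p$. There the module is simply the group of power series with constant term $1$, acted on by additive substitutions. Anderson constructed one explicit quotient of it. He left open the structure of the whole module. He also asked for a minimal set of generators, a problem for which his computer experiments suggested no answer even over $\FF_2$.

We solve both problems for Coleman power series in characteristic $p$. Theorem~\ref{T:Gen} lists minimal generators, and Theorem~\ref{T:Str} gives the module by an explicit isomorphism. No prime is excluded. For example, under the substitutions $X\mapsto X+\sum_{i\geq 1}\beta_iX^{2^i}$ the group $\FF_2[[X]]^\times$ is minimally generated by the series $1+X^m$ with
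$$m=1,\ 7,\ 11,\ 31,\ 47,\ 95,\ 127,\ 191,\ 383,\ 511,\ 639,\ 767,\ 1535,\ 2047,\ \dots$$

\subsection{Formulation of the main results}
\subsubsection{The module}
Let $q=p^d$ and let $K\subset\Fbar$ be a field containing $\FF_q$. Put
$$U=U_K=1+XK[[X]],\qquad U^m=1+X^mK[[X]],$$
$$\Gamma=\Big\{X+\sum_{i\geq1}\beta_iX^{q^i}\ \Big|\ \beta_i\in\FF_q\Big\},\qquad\Lambda=\ZZ_p[[\Gamma]].$$
Under composition $\Gamma$ is a commutative pro-$p$ group. It acts on $U$ by $F\mapsto F\circ\sigma$, which makes $U$ a $\Lambda$-module. We give $U$ the $X$-adic topology, and we say that a set \emph{generates} $U$ if it generates a dense submodule. Let $\Phi\subset U$ be the subgroup generated by all $F^p$ and all $(F\circ\sigma)/F$.

\subsubsection{Magic degrees}
Let $\NN$ be the set of positive integers and $\AAA$ the subset of those prime to $p$. For real $v\geq0$ put
$$\psi(v)=q^{\lfloor v\rfloor}\big(1+(q-1)(v-\lfloor v\rfloor)\big)-1.$$
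This function is continuous and strictly increasing. Put
$$M_q=\Big\{\psi\Big(\frac a{q-1}\Big)\ \Big|\ a\in\AAA\Big\}
=\{q^l(r+1)-1\mid l\geq0,\ 0\leq r\leq q-2,\ r\not\equiv l\bmod p\}.$$

\subsubsection{Cells and their levels}\label{ss:Cells}
A \emph{cell} is a triple $\cc=(a,b,i)$ with $a,b\in\AAA$ and $1\leq i\leq d$. It is \emph{dominant} if $a>b$, or if $a=b$ and $2i\leq d$. For $v\geq a$ put
$$\rho_{a,i}(v)=p^i\int_a^vq^{\#(\AAA\cap(a,s])}\,ds.$$
The \emph{level} $\gamma(\cc)$ is the solution $v$ of $\rho_{a,i}(v)=b$. To compute it, list the elements of $\AAA$ from $a$ onward as $a=a_0<a_1<\cdots$, and put
$$Q_r=p^iq^r,\qquad b_0=b,\qquad b_{r+1}=b_r-Q_r(a_{r+1}-a_r).$$
All the $b_r$ are congruent to $b$ modulo $p$. If $j$ is the last index with $b_j>0$, then
\begin{equation}\label{e:Level}
a_j<\gamma(\cc)=a_j+b_j/Q_j<a_{j+1}.
\end{equation}
The denominator of $\gamma(\cc)$ is exactly $Q_j$. So the level determines $i$ and $j$, then $a_j$ and $a$, and finally $b$. Thus distinct cells have distinct levels, and no level lies in $\frac1{q-1}\ZZ$. Since $a_j>j$, the number $\psi(\gamma(\cc))$ is an integer.

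\subsubsection{The subgroups $K(m)$}
For $m\in\NN$ define an additive subgroup of $K$ by
$$K(m)=\begin{cases}
0&\text{if $m\in M_q$,}\\
\{x^{\sqrt q}+x\mid x\in K\}&\text{if $d$ is even and $m=\psi(\gamma(a,a,d/2))$ with $a\in\AAA$,}\\
\{x^q-x\mid x\in K\}&\text{if $m=\psi(\gamma(\cc))$ for any other dominant cell $\cc$,}\\
K&\text{otherwise.}
\end{cases}$$
The cases are mutually exclusive by \S\ref{ss:Cells}. For $K=\FF_q$ the four groups are $0$, $\FF_{\sqrt q}$, $0$ and $\FF_q$.

\subsubsection{The modules $I$ and $Z$}
Fix an $\FF_p$-basis of $\FF_q$. Let $(\sigma_j)_{j\in J}$ be the family of series $X+\beta X^{q^a}$ with $a\in\AAA$ and $\beta$ in this basis. It is a topological $\ZZ_p$-basis of $\Gamma$, so $\Lambda$ is the inverse limit of the power series rings over $\ZZ_p$ in finitely many of the variables $\sigma_j-1$. Let $I$ and $Z$ be the image and the kernel of
$$L=\prod_{j\in J}\Lambda\ee_j\longrightarrow\Lambda,\qquad\ee_j\mapsto\sigma_j-1.$$
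The inverse limit of the finite Koszul complexes is exact by compactness, and it provides minimal free resolutions of $I$ and $Z$. (Here and below a free module is a product of copies of $\Lambda$.) In particular $Z$ is topologically generated by the elements
$$z_{jj'}=(\sigma_j-1)\ee_{j'}-(\sigma_{j'}-1)\ee_j.$$

\subsubsection{Three maps to $U$}
Suppose that $K$ is finite. The cocycle $\sigma\mapsto\sigma(X)/X$ defines a $\Lambda$-linear map
$$\iota:I\to U,\qquad\iota(\sigma-1)=\sigma(X)/X.$$

Let $\phi$ raise coefficients to the power $\#K$. For $\sigma_j=X+\beta X^{q^a}$, choose by successive approximation $u_j\in1+X^{q^a-1}\Fbar[[X^{q-1}]]$ such that $\phi(u_j)/u_j=\sigma_j(X)/X$. The continuous $\Lambda$-linear map $L\to U_{\Fbar}$ with $\ee_j\mapsto u_j$ carries $Z$ into the $\phi$-invariants. So it gives
$$\jmath:Z\to U,\qquad\jmath(z_{jj'})=\frac{u_{j'}\circ\sigma_j}{u_{j'}}\cdot\frac{u_j}{u_j\circ\sigma_{j'}}.$$

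Finally, let $W(K)$ be the ring of Witt vectors and $E$ the Artin--Hasse exponential modulo $p$. For $m\in M_q$ put $W_m=W(K)$ if $q-1\nmid m$. If $q-1\mid m$, let $W_m$ be any $\ZZ_p$-complement of $W(\FF_q)$ in $W(K)$. We have the homomorphism
$$E_m:W_m\to U,\qquad(\alpha_0,\alpha_1,\dots)\mapsto\prod_{i\geq0}E(\alpha_iX^{mp^i}).$$

\begin{Theorem}\label{T:Gen}
Let $K$ be any algebraic extension of $\FF_q$. For $m\in\NN$ and $\alpha\in K$ one has
\begin{equation}\label{e:Gen}
1+\alpha X^m\in\Phi\,U^{m+1}\iff\alpha\in K(m).
\end{equation}
Consequently the series $1+\alpha X^m$, where $m\in\NN$ and $\alpha$ runs through representatives of an $\FF_p$-basis of $K/K(m)$, form a minimal set of generators of $U$.
\end{Theorem}

\begin{Theorem}\label{T:Str}
Let $K$ be finite. The maps $\iota$, $\jmath$ and $E_m$ define an isomorphism of compact $\Lambda$-modules
$$I\oplus Z\oplus\prod_{m\in M_q}\Lambda\otimes_{\ZZ_p}W_m\ \xrightarrow{\ \sim\ }\ U.$$
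For $\zeta\in\FF_q^\times$, the substitution $X\mapsto\zeta X$ acts trivially on $I\oplus Z$, and it acts on $W_m$ through the Teichm\"uller representative of $\zeta^m$.
\end{Theorem}

\noindent In \S\ref{s:Coleman} we recall Coleman's theory and translate the theorems into its language. Theorem~\ref{T:Str} is proved in \S\ref{s:Str}. Theorem~\ref{T:Gen} lies deeper. In \S\ref{s:Red} we reduce it to a conductor formula (Theorem~\ref{T:Cond}) and a combinatorial statement (Theorem~\ref{T:Comb}), which are proved in \S\ref{s:Cond} and \S\ref{s:Comb}.

\subsection{Informal discussion}
\subsubsection{The digit pattern over $\FF_2$}
Take $q=2$ and $K=\FF_2$. All generator degrees are odd. Write an odd $m$ in base $2$ as the digits of an even number $\kappa$ (the $2$-core of \cite{Anderson}) followed by $n$ ones. If $\kappa=0$, then $m$ is a generator degree exactly when $n$ is odd.

Suppose that $\kappa>0$ has $\delta$ digits, and let $\varepsilon\in\{0,1\}$ be the parity of $n-\delta$. Here $b_r=b+4-2^{r+2}$, and solving $m=\psi(\gamma(a,b,1))$ with (\ref{e:Level}) gives
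$$j=\delta-2,\qquad a=n-\delta-\varepsilon+3,\qquad b=\kappa-3+2^{\delta-1+\varepsilon}.$$
So $m$ is a generator degree exactly when
$$n\geq\kappa+\delta+\varepsilon+2^{\delta-1+\varepsilon}-4.$$
Every nonzero core therefore occurs as soon as it is followed by enough ones. The core $10_2$ first occurs in $11=1011_2$, and the core $100_2$ first occurs in $639=1001111111_2$.

\subsubsection{Earlier work}
For $p$-adic base fields the limit of the local units was studied as an abstract module by Wintenberger \cite{Wint}, Nguyen Quang Do \cite{NQD} and Jannsen \cite{Jannsen}. The use of a relation module in \S\ref{s:Str} is the method of \cite{Jannsen}. The series $u_j$ appear in the metabelian class field theory of Koch and de Shalit \cite{KdS}, and Lemma~\ref{L:Dwork} is a form of Dwork's description of the reciprocity map. For Coleman series in characteristic $p$ see also \cite{BL} and \cite{BBL}.

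The expression $\Omega$ in \S\ref{s:Red} is modeled on the quadratic part of Abrashkin's generators for ramification ideals \cite{Abr,Abr2}. For $p>2$, Theorem~\ref{T:Cond} is close to a special case of his theory; related formulas are in \cite{Imai} and \cite{GS}. Our proof is direct and includes $p=2$. It uses the idea of testing ramification on discs, as in \cite{AS}, and the generating function of Anderson and Thakur \cite{AT}. Formulas of this kind give the conductor of one extension at a time. The main new step here is Theorem~\ref{T:Comb}, which accounts for all cancellation among such extensions and so decides which conductors occur.

\subsubsection{Further remarks}
$\;$

(i) The numbers $\psi(a/(q-1))$ with $a\geq0$ an integer are the magic numbers of Goss \cite[\S8.22]{Goss}. Anderson noticed that the exponents in his quotient are magic and suspected a deeper reason. We shall see that $\psi$ is the Herbrand function of the tower, so magic numbers arise by transporting the unit filtration of the tame first layer to the top.

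(ii) The generators are sparse. For dominant cells $\gamma(a,b,i)=a+O(\log 2a)$. So for finite $K$ the number of generators of degree at most $N$ is asymptotic to $\frac12(1-1/p)^2(\log_pN)^2$.

(iii) Anderson posed the generator problem for $K[[X]]^\times$ under the group $\Gamma_{q,K}$ in which the $\beta_i$ range over an arbitrary field $K$ of characteristic $p$. For $K=\FF_q$ this group is $\Gamma$, and Theorem~\ref{T:Gen} solves the problem: one adjoins a generator of $\FF_q^\times$ if $q>2$. We do not treat $\Gamma_{q,K}$ for other $K$, nor base fields of characteristic $0$.

\section{Application to Coleman power series}\label{s:Coleman}
\subsection{Background}
The facts collected here are used in the proofs as well as in the application.

\subsubsection{The tower}
Let $k=\FF_q((\pi))$ and $H=K((\pi))$, with rings of integers $\OO$ and $\OO_H$. All Lubin--Tate groups attached to $\pi$ are isomorphic over $\OO$ \cite{LT}, so we work with the additive one, defined by $f(X)=\pi X+X^q$. Its endomorphism $[\sum\beta_i\pi^i]$ reduces modulo $\pi$ to $\sum\beta_iX^{q^i}$. This identifies $1+\pi\OO$ with $\Gamma$.

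Choose $\lambda_n$ with $\lambda_1^{q-1}=-\pi$ and $f(\lambda_{n+1})=\lambda_n$. Put $k_n=k(\lambda_n)$ and $H_n=H(\lambda_n)=K((\lambda_n))$, and let $k_\infty$ and $H_\infty$ be the unions. The extension $H_n/H$ is totally ramified of degree $e_n=(q-1)q^{n-1}$, and the $\lambda_n$ are norm-coherent. Letting $u\in\OO^\times$ send $\lambda_n$ to $[u](\lambda_n)$ identifies $\Gal(H_\infty/H)$ with $\OO^\times$ and $\Gal(H_\infty/H_1)$ with $\Gamma$.

\subsubsection{Coleman's theorem}
Let $\varphi$ act as the $q$-th power on $K$ and fix $\pi$ and $X$. Let $\MMM^0$ be the group of $h\in\OO_H[[X]]$ with $h(0)\equiv1\bmod\pi$ and
\begin{equation}\label{e:Coleman}
(\varphi h)(f(X))=\prod_{f(\lambda)=0}h(X+\lambda).
\end{equation}
The group $\OO^\times$ acts by $h\mapsto h\circ[u]$. By \cite{Coleman} (see also \cite[\S2]{Anderson}), reduction modulo $\pi$ is an isomorphism $\MMM^0\to U$. Moreover $h\mapsto((\varphi^{-n}h)(\lambda_n))_n$ is an isomorphism onto the inverse limit of the principal units of the $H_n$ under the norm. Both maps are $\OO^\times$-equivariant. For $F\in U$ we write $h_F$ for its lift and $F_n$ for the corresponding unit of $H_n$. Thus
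\begin{equation}\label{e:Fn}
F_n\equiv(\varphi^{-n}F)(\lambda_n)\bmod\lambda_n^{e_n}.
\end{equation}
If $\sigma\in\Gamma$ corresponds to $u\in1+\pi\OO$, the lift of $\sigma(X)/X$ is $[u](X)/X$.

\subsubsection{Norms and filtrations}
If $\sigma=X+\beta X^{q^l}+\cdots$ and $1\leq l<n$, then $\sigma\lambda_n/\lambda_n\equiv1+\beta\lambda_n^{q^l-1}\bmod\lambda_n^{q^l}$. Hence the Herbrand function of $H_n/H_1$ is $a\mapsto\psi(a/(q-1))$ for $a\leq n(q-1)$. Let $a\in\NN$ and $m=\psi(a/(q-1))$. Apply \cite[V, \S6, Props.~8 and~9]{Serre} to $H_n/H_1$ with $n$ large, and use (\ref{e:Fn}). This gives an additive map $\nu_a:K\to K$ such that
\begin{equation}\label{e:Norm}
F\equiv1+\alpha X^m\bmod X^{m+1}\ \Rightarrow\ F_1\equiv1+\nu_a(\alpha)\lambda_1^a\bmod\lambda_1^{a+1}.
\end{equation}
The kernel of $\nu_a$ is $\FF_q$ if $q-1\mid a$, and it is $0$ otherwise. Note that $m\equiv a\bmod{q-1}$.

\subsubsection{Class field theory}\label{ss:CFT}
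Suppose that $K$ is finite. Let $G$ be the Galois group of the maximal pro-$p$ extension of $H_1$, and let $R$ be the kernel of $G\to\Gamma$. The group $G$ is a free pro-$p$ group \cite[II, \S2.2]{SerreCG}. Reciprocity gives identifications
$$G^{\rm ab}=\lambda_1^{\ZZ_p}\times(1+\lambda_1K[[\lambda_1]]),\qquad R^{\rm ab}=V:=X^{\ZZ_p}\times U,$$
where $X$ stands for the sequence $X_n=\lambda_n$. The second one is $\Gamma$-equivariant. The map $V\to G^{\rm ab}$ is $F\mapsto F_1$. On principal units, $G^{\rm ab}\to\Gamma$ is the reciprocal of the norm to $k$ \cite{LT}. In particular $F_1$ has norm $1$ in $k$ for all $F\in U$.

By a \emph{character} we always mean a continuous homomorphism to $\FF_p$. Put $\wp(w)=w^p-w$. Every character of $V$ has the form $\xi_z(g)=gw-w$ for $g\in R$, where $\wp(w)=z\in H_n$ for some $n$. Schmid's formula \cite[XIV, \S5]{Serre} reads
\begin{equation}\label{e:Schmid}
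\xi_z(F)=\Tr_{K/\FF_p}\Res(z\,dF_n/F_n).
\end{equation}

Our theorems now take the following form. The exact sequence is the counterpart of the one in \cite{ColemanCirc}.

\begin{Corollary}
Let $H/k$ be finite. The lifts of the series in Theorem~\ref{T:Gen} minimally generate $\MMM^0$ over $\Lambda$. There is an exact sequence of $\ZZ_p[[\OO^\times]]$-modules
$$0\to Z\to\prod_{m\in M_q}\Lambda\otimes_{\ZZ_p}W(K)\to\MMM^0\to Z\to0,$$
in which $\FF_q^\times$ acts trivially on $Z$ and acts on the $m$-th factor by the $m$-th power of the Teichm\"uller character. The surjection onto $Z$ splits. The $\Lambda$-module $\MMM^0$ is torsion-free and has infinite projective dimension, and its quotient by the $\FF_q^\times$-invariants is free.
\end{Corollary}
\begin{proof}
Identify $\MMM^0$ with $U$. The multiples of $q-1$ in $M_q$ are the numbers $q^a-1$ with $a\in\AAA$. So the product in the statement is isomorphic to $L\oplus\prod\Lambda\otimes W_m$. Now combine Theorem~\ref{T:Str} with the sequence $0\to Z\to L\to I\to0$. The modules $I$ and $Z$ embed in free modules over the domain $\Lambda$, and their minimal resolutions do not terminate.
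\end{proof}

\section{Proof of Theorem~\ref{T:Str}}\label{s:Str}
In this section $K$ is finite, $\mm$ is the maximal ideal of $\Lambda$, and $[s,t]=sts^{-1}t^{-1}$. Let $\mathcal F\subset V$ consist of $X$ and, for each $m\in M_q$, the image under $E_m$ of a $\ZZ_p$-basis of $W_m$.

\begin{Lemma}\label{L:Basis}
The free pro-$p$ group $G$ has a basis, converging to $1$, which consists of lifts $s_j\in G$ of the $\sigma_j$ and lifts to $R$ of the elements of $\mathcal F$.
\end{Lemma}

\begin{Lemma}\label{L:Dwork}
Every $\Gamma$-invariant character $\xi$ of $V$ satisfies $\xi(\jmath(z_{jj'}))=-\xi([s_j,s_{j'}])$.
\end{Lemma}

\subsection{Deduction of the theorem from the lemmas}
We use the relation sequence of a free pro-$p$ group \cite[\S5]{Brumer}. Consider the continuous crossed homomorphism $G\to L\times\Lambda^{\mathcal F}$ taking the basis of Lemma~\ref{L:Basis} to the standard basis. The relation sequence says that it identifies $R^{\rm ab}$ with the kernel of the map to $\Lambda$ that takes the basis vector of $g$ to the image of $g-1$. This kernel is $Z\times\Lambda^{\mathcal F}$. Hence $\mathcal F$ is a basis of a free submodule $P\subset V$, and $P$ is the kernel of a surjection $\pr:V\to Z$. The cocycle rule gives $\pr([s_j,s_{j'}])=z_{jj'}$.

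By Lemma~\ref{L:Dwork} and duality, the product of $\jmath(z_{jj'})$ and $[s_j,s_{j'}]$ lies in the closure of $\mm V$. So the endomorphism $1+\pr\circ\jmath$ of $Z$ has image in the closure of $\mm Z$. Its powers tend uniformly to $0$, and therefore $\pr\circ\jmath$ is invertible. It follows that $\jmath$ is injective and that $V=\jmath(Z)\oplus P$.

The valuation $V\to\ZZ_p$ has kernel $U$. It is the augmentation on the summand $\Lambda X$ of $P$ and is zero on the other summands of $V$. This gives the isomorphism. The statement about $\FF_q^\times$ holds because the images of $\iota$ and $\jmath$ consist of series in $X^{q-1}$, and by the formula for $E_m$. \qed

\subsection{Proof of Lemma~\ref{L:Basis}}
For each $a\in\AAA$ we exhibit units $\equiv1\bmod\lambda_1^a$ of $H_1$ whose coefficients of $\lambda_1^a$ form an $\FF_p$-basis of $K$. Any such system, together with $\lambda_1$, is a topological basis of $G^{\rm ab}$.

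Put $m=\psi(a/(q-1))$, and take the units $F_1$ for those $F\in\mathcal F$ which come from $W_m$. By (\ref{e:Norm}) their leading coefficients are independent. They form a basis if $q-1\nmid a$.

If $a=(q-1)l$, we need $d$ more units. As $H_1/k$ is tame, the norm maps $1+\lambda_1^aK[[\lambda_1]]$ onto $1+\pi^l\OO$, and it induces a surjection $K\to\FF_q$ on leading coefficients. Lift the $d$ elements $\sigma_j=X+\beta X^{q^l}$ to $1+\lambda_1^aK[[\lambda_1]]$. The leading coefficients of the lifts map to a basis of $\FF_q$, while those of the $F_1$ map to $0$. So again we have a basis.

Lift all these elements by continuous sections of $G\to G^{\rm ab}$ and $R\to V$ which preserve $1$. The resulting family converges to $1$ and gives a basis of the Frattini quotient of the free group $G$. It is therefore a basis of $G$. \qed

\subsection{Proof of Lemma~\ref{L:Dwork}}
Write $\sigma,\tau,s,t$ for $\sigma_j,\sigma_{j'},s_j,s_{j'}$. Let $\xi=\xi_z$ with $z=\wp(w)$. Since $\xi$ is invariant, $R$ fixes
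$$b_\sigma=s^{-1}w-w\quad\text{and}\quad b_\tau=t^{-1}w-w.$$
Choose $n$ with $z,b_\sigma,b_\tau\in H_n$. On $\Fbar((\lambda_n))$ put $\langle b,u\rangle=\Res(b\,du/u)$. This pairing is $\Gamma$-invariant, commutes with $\phi$, and satisfies $\langle b^p,u\rangle=\langle b,u\rangle^p$.

Let $v_\sigma=(u_j)_n$ and $v_\tau=(u_{j'})_n$. Then $\phi v_\sigma/v_\sigma=\sigma\lambda_n/\lambda_n$ and $\wp(b_\sigma)=\sigma^{-1}z-z$, and likewise for $\tau$. Therefore
$$\langle z,\jmath(z_{jj'})_n\rangle=\wp(r),\qquad r=\langle b_\sigma,v_\tau\rangle-\langle b_\tau,v_\sigma\rangle.$$
By (\ref{e:Schmid}),
$$\xi(\jmath(z_{jj'}))=\Tr_{K/\FF_p}\wp(r)=\phi r-r=\big\langle(\tau^{-1}-1)b_\sigma-(\sigma^{-1}-1)b_\tau,\ \lambda_n\big\rangle.$$
The first argument is $t^{-1}s^{-1}w-s^{-1}t^{-1}w=t^{-1}s^{-1}(w-[s,t]w)$, which is the constant $-\xi([s,t])$. \qed

\section{Reduction of the proof of Theorem~\ref{T:Gen}}\label{s:Red}
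Theorem~\ref{T:Str} does not say how the summand $Z$ sits in the $X$-adic filtration. We find this out by computing the conductors of invariant characters.

\subsection{Apparatus}
\subsubsection{Conductors}
The \emph{conductor} of a nonzero character $\xi$ of $U$ is the largest $m$ with $\xi(U^m)\neq0$. Its \emph{leading term} is the functional $\alpha\mapsto\xi(1+\alpha X^m)$ on $K$. We use the same words for the principal units of $H_1$ and of $k$. For finite $K$, conductors are prime to $p$, and each nonzero functional is the leading term of a character with any prescribed conductor in $\AAA$.

\subsubsection{Alternating forms}
Let $B=\bigoplus_{a\in\AAA}\FF_q\pi^{-a}\subset k$. For $x\in B$, Schmid's formula over $k$ shows that $\wp(y)=x$ has a root $y=y(x)$ in $k_\infty$. It also shows that $x\mapsto\chi_x$, where $\chi_x(\sigma)=\sigma y-y$, identifies $B$ with the group of characters of $\Gamma$. So $\Theta=\bigwedge^2_{\FF_p}B$ is the space of continuous alternating forms $\Gamma\times\Gamma\to\FF_p$. We write its elements as finite sums $\theta=\sum x\wedge x'$, with
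$$\theta(\sigma,\tau)=\sum\big(\chi_{x'}(\sigma)\chi_x(\tau)-\chi_x(\sigma)\chi_{x'}(\tau)\big).$$

\subsubsection{Coordinates}
Let $x_a$ be the coefficient of $\pi^{-a}$ in $x$, and put
$$\theta[a,b,r]=\sum\big(x'_a\,x_b^{1/p^r}-x_a\,(x'_b)^{1/p^r}\big)\in\FF_q.$$
This depends only on $r$ modulo $d$, so it is a finitely supported function on cells. The \emph{mirror} of $\cc=(a,b,i)$ is the cell $\cc^*=(b,a,i^*)$ with $i^*\equiv-i\bmod d$. We have
\begin{equation}\label{e:Mirror}
\theta[\cc^*]=-\theta[\cc]^{p^i},\qquad\theta[a,a,d]=0.
\end{equation}
The coordinates determine $\theta$, because $\Theta$ embeds in $B\otimes B$ and $\FF_q\otimes_{\FF_p}\FF_q\cong\FF_q^d$. Restrict $a$ and $b$ to a set of $n$ elements of $\AAA$. Then the forms and the solutions of (\ref{e:Mirror}) both make up spaces of dimension $nd(nd-1)/2$ over $\FF_p$. Hence $\Theta$ is exactly the space of finitely supported solutions of (\ref{e:Mirror}).

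\subsubsection{The series $\Omega$}
Let $D=\pi\,d/d\pi$. For $r\in\NN$ put
\begin{equation}\label{e:Omega}
\Omega_r(\theta)=\sum\big(x^{1/p^r}Dx'-(x')^{1/p^r}Dx\big)=-\sum_{a,b\in\AAA}a\,\theta[a,b,r]\,\pi^{-a-b/p^r}.
\end{equation}
The exponents have denominator exactly $p^r$, so the formal sum $\Omega(\theta)=\sum_r\Omega_r(\theta)$ makes sense.

For $\theta\neq0$ let $a(\theta)$ be the largest $a$ for which some $\theta[a,b,i]$ is nonzero. No cancellation takes place in the last sum of (\ref{e:Omega}) when $p^r>a(\theta)$. So some $\pi^{-v}$ with $v>a(\theta)$ occurs in $\Omega(\theta)$. On the other hand $v\leq a(\theta)(1+p^{-r})$ for every $\pi^{-v}$ in $\Omega_r(\theta)$. Thus $\Omega(\theta)$ has a term with largest $v$. We call it the \emph{top term} and write it as
$$c(\theta)\pi^{-v(\theta)},\qquad v(\theta)>a(\theta),\quad v(\theta)\in\ZZ[1/p]\setminus\ZZ.$$

\begin{Theorem}\label{T:Cond}
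Let $K$ be finite and $0\neq\theta\in\Theta$. There is a $\Gamma$-invariant character $\xi_\theta$ of $V$ such that $\xi_\theta([s,t])=\theta(\sigma,\tau)$ whenever $s,t\in G$ lift $\sigma,\tau\in\Gamma$, and whose restriction to $U$ has conductor $\psi(v(\theta))$ and leading term $\alpha\mapsto\pm\Tr_{K/\FF_p}(c(\theta)\alpha)$.
\end{Theorem}

\begin{Theorem}\label{T:Comb}
The numbers $v(\theta)$ are exactly the levels of the dominant cells. Let $\cc$ be dominant. The coefficients $c(\theta)$ with $v(\theta)=\gamma(\cc)$ are exactly the nonzero elements of
$$C(\cc)=\begin{cases}\FF_q&\text{if $\cc\neq\cc^*$,}\\
\{c\in\FF_q\mid c^{\sqrt q}=-c\}&\text{if $\cc=\cc^*$, that is, if $\cc=(a,a,d/2)$.}\end{cases}$$
\end{Theorem}

\begin{Proposition}\label{P:Red}
Theorems~\ref{T:Cond} and~\ref{T:Comb} imply Theorem~\ref{T:Gen}.
\end{Proposition}

\noindent The proof needs two more families of characters.

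\subsection{Characters with magic conductor}
Let $K$ be finite.

\subsubsection{Evaluation at $\lambda_1$}\label{ss:TypeI}
For a character $\chi$ of $G^{\rm ab}$, the character $F\mapsto\chi(F_1)$ of $U$ is invariant. We say that it is \emph{of the first kind}. It does not change if we add to $\chi$ a character of $\Gamma$. Suppose that it is nonzero, and use this freedom to make the conductor $a\in\AAA$ of $\chi$ minimal.

We claim that the leading term of $\chi$ is nonzero on $\nu_a(K)$. This is clear if $q-1\nmid a$. If $a=(q-1)l$, then $\nu_a(K)$ has index $q$ in $K$, so it is the kernel of the surjection $K\to\FF_q$ in the proof of Lemma~\ref{L:Basis}. A leading term vanishing on this kernel is the leading term of a character of $\Gamma$, since $p\nmid l$. That contradicts minimality.

By (\ref{e:Norm}), a nonzero character of the first kind therefore has conductor $\psi(a/(q-1))\in M_q$. The leading terms that occur for this conductor are exactly the nonzero functionals vanishing on $\ker\nu_a$.

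\subsubsection{Evaluation at $0$}\label{ss:TypeII}
For $a\in\NN$ we have
\begin{equation}\label{e:Const}
F\in U^{q^a}\ \Rightarrow\ h_F(0)\equiv1\bmod\pi^{a+1}.
\end{equation}
Indeed, write $F=\varphi F'/F'$ with $F'\in U^{q^a}_{\Fbar}$. By (\ref{e:Coleman}) at $X=0$, the unit $h_F(0)$ is the product of the conjugates of $h_{F'}(\lambda_1)=(\varphi F')_1$ over $\Fbar((\pi))$. By (\ref{e:Norm}) with $m=q^a-1$ and $\alpha=0$, these are $\equiv1\bmod\pi^a\lambda_1$. This proves (\ref{e:Const}).

Fix $\mu\in K$ with $\Tr_{K/\FF_q}\mu=1$. For $x\in B$ put
$$\chi'_x(F)=-\Tr_{K/\FF_p}\Res\big(\mu x\,dh_F(0)/h_F(0)\big),$$
the residue being taken in $K((\pi))$. This character of $U$ is invariant, since substitutions preserve constant terms. The lift of $\sigma(X)/X$ has constant term $\sigma\in1+\pi\OO$. So Schmid's formula over $k$ gives
$$\chi'_x(\sigma(X)/X)=\chi_x(\sigma).$$
Let $x$ have a pole of order $a\in\AAA$. By this identity and (\ref{e:Const}), the conductor of $\chi'_x$ is $q^a-1\in M_q$, and its leading term is nonzero on $\FF_q$. Every nonzero functional on $\FF_q$ arises in this way.

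\subsection{Proof of Proposition~\ref{P:Red}}
The maximal ideal of $\Lambda$ acts nilpotently on each $U/U^N$. So a set generates $U$ if and only if it spans every $U/\Phi U^N$. If (\ref{e:Gen}) holds, the listed series with $m<N$ form a basis of this space. It is therefore enough to prove (\ref{e:Gen}). Each side of (\ref{e:Gen}) holds over $K$ if and only if it holds over some finite subfield containing $\FF_q$ and $\alpha$. So we may assume that $K$ is finite. By duality, we must then show that $K(m)$ is the common kernel of the leading terms of the invariant characters of $U$ of conductor $m$.

Let $\xi$ be an invariant character of $U$. Then $\sigma\mapsto\xi(\sigma(X)/X)$ is a character $\chi_x$ of $\Gamma$. The difference $\xi-\chi'_x$ kills all $\sigma(X)/X$, so it extends to an invariant character of $V$. The values of this extension on commutators define a form $\theta\in\Theta$. After we subtract $\xi_\theta$ (with $\xi_0=0$), there remains a character of $R/[G,G]$. This group is a direct summand of $G^{\rm ab}$ by Lemma~\ref{L:Basis}. Hence on $U$ we have
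$$\xi=\xi_1+\chi'_x+\xi_\theta,$$
where $\xi_1$ is of the first kind.

If $\xi_1$ and $\chi'_x$ have the same conductor, their leading terms do not cancel, because the first vanishes on $\FF_q$ and the second does not. So $\xi_1+\chi'_x$ is zero or has conductor in $M_q$. The conductor of $\xi_\theta$ is not in $M_q$, since $v(\theta)\notin\frac1{q-1}\ZZ$.

For $m\in M_q$ the common kernel is $0$ by \S\ref{ss:TypeI} and \S\ref{ss:TypeII}. For $m\notin M_q$ the leading terms are those of the $\xi_\theta$ with $\psi(v(\theta))=m$. By Theorem~\ref{T:Comb} there are none unless $m=\psi(\gamma(\cc))$ with $\cc$ dominant. In that case the common kernel is the orthogonal complement of $C(\cc)$ for the trace form of $K$. Now $C(\cc)$ is the kernel on $K$ of $c\mapsto c^{1/q}-c$ or of $c\mapsto c^{1/\sqrt q}+c$. Its orthogonal complement is the image of the adjoint map, which is $x\mapsto x^q-x$ or $x\mapsto x^{\sqrt q}+x$ respectively. This image is $K(m)$. \qed

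\section{Proof of Theorem~\ref{T:Cond}}\label{s:Cond}
\subsection{Further apparatus}
\subsubsection{The character}
Put $a=a(\theta)$, $v=v(\theta)$, $c=c(\theta)$, $l=\lfloor v\rfloor$ and $m=\psi(v)\in\ZZ[1/p]$. Write $\theta=\sum x\wedge x'$, where all $x$ and $x'$ have poles of order at most $a$. Define
$$z=\sum y(x)\,x'\in k_\infty,\qquad\xi_\theta=\xi_z.$$
Let $\wp(w)=z$ and let $s\in G$ lift $\sigma$. Since $\sigma z-z=\sum\chi_x(\sigma)x'$, we have
$$sw-w\in\sum\chi_x(\sigma)y(x')+\FF_p\subset H_\infty.$$
So $\xi_\theta$ is invariant, and $\xi_\theta([s,t])=stw-tsw=\theta(\sigma,\tau)$. It remains to find its conductor and leading term. Fix $n>2v$ such that all the $y(x)$ above lie in $k_n$, and write $\lambda=\lambda_n$ and $e=e_n$. As $1\leq l<v$, we have $n\geq l+2$ and
$$q^l<m+1<q^{l+1}\leq e.$$

\subsubsection{Discs}
Let $\mathbb C$ be a completed algebraic closure of $k$, with $\ord\pi=1$. For rational $s>0$ let $T_s$ be the Tate algebra of series $\sum c_i\eta^i$ over $\mathbb C$ with $\ord c_i+is/e\to\infty$. We extend $\ord$ to $T_s$ as the minimum of these numbers. The residue ring is a polynomial ring in one variable over $\Fbar$, and $T_s\subset T_{s'}$ for $s\leq s'$.

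Call $A\in T_s$ \emph{small} if $\ord A>0$. Write $A\approx A'$ if $\ord(A-A')>\ord A$, and write $A\sim A'$ if $A-A'\in\wp(T_s)$. Then $A^p\sim A$, and small elements are $\sim0$. A polynomial of degree one is not in the image of $\wp$. Hence
\begin{equation}\label{e:Linear}
A\in\mathbb C\eta,\quad\ord A=0\ \Rightarrow\ A\not\sim0.
\end{equation}
The substitution $\lambda\mapsto\lambda(1+\eta)$ defines a ring homomorphism $g\mapsto\tilde g$ from $k_n=\FF_q((\lambda))$ to $T_s$. Put $\delta g=\tilde g-g$, a series in $\eta$ without constant term, and put $\epsilon=\delta\pi/\pi$. The next three lemmas take place in $T_m$.

\begin{Lemma}\label{L:Eps}
One has $\pi^{-v}\epsilon\approx\pm(\lambda^{-m}\eta)^Q$ with $Q=q^{n-l-1}$. In particular $\ord\epsilon=v$.
\end{Lemma}
\begin{Lemma}\label{L:Int}
One has $\beta\pi^{-i}\epsilon\sim0$ for $\beta\in\FF_q$ and integers $0<i<2v$.
\end{Lemma}
\begin{Lemma}\label{L:Var}
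One has $\delta z\sim c\pi^{-v}\epsilon$.
\end{Lemma}

\subsection{Deduction of the theorem from the lemmas}
Since $c^Q=c$, Lemmas~\ref{L:Eps} and~\ref{L:Var} give $\delta z\sim\pm c\lambda^{-m}\eta$ in $T_s$ for all $s\geq m$. Modulo $\wp(k_n)$, the element $z$ equals some $z_0\in\FF_q+\bigoplus_{i\in\AAA}\FF_q\lambda^{-i}$. By (\ref{e:Linear}), $z_0$ is not constant. Let $c_0\lambda^{-m_0}$ be its most polar term. In $T_s$ with $s\geq m_0$ we have
$$\delta z\sim\delta z_0\sim-m_0c_0\lambda^{-m_0}\eta,$$
because all other terms of $\delta z_0$ are small. Take $s=\max(m,m_0)$ and apply (\ref{e:Linear}) to the difference of the two expressions. We get $m_0=m$ and $mc_0=\pm c$.

Now let $F\equiv1+\alpha X^m\bmod X^{m+1}$. As $m<e$, formulas (\ref{e:Fn}) and (\ref{e:Schmid}) give
$$\xi_\theta(F)=\Tr_{K/\FF_p}(mc_0\alpha^{q^{-n}})=\pm\Tr_{K/\FF_p}(c\alpha).$$
This is the assertion of the theorem. \qed

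\subsection{Proof of Lemma~\ref{L:Eps}}
Write $\pi=g(\lambda)$ with $g\in\FF_q[[Y]]$, and let $f_{n-1}$ be the $(n-1)$-st iterate of $f$. The minimal polynomial of $\lambda$ over $k$ is $f_{n-1}(Y)^{q-1}+\pi$. By Weierstrass preparation, $g(Y)-\pi$ is this polynomial times a unit of $\OO[[Y]]$ with constant term $-1$. Substitute $Y=\lambda+\lambda\eta$. Since $f$ is additive,
$$\delta\pi\approx\lambda_1^{q-1}-(\lambda_1+\zeta)^{q-1},\qquad\zeta=f_{n-1}(\lambda\eta).$$
We have $f(A)\approx A^q$ if $\ord A<1/(q-1)$, and $f(A)\approx\pi A$ if $\ord A>1/(q-1)$. Also $\ord(\lambda\eta)=(m+1)/e$ with $q^l<m+1<q^{l+1}$. So the first rule applies $n-l-1$ times and the second then applies $l$ times. Thus $\zeta\approx\pi^l(\lambda\eta)^Q$. In particular $\ord\zeta>\ord\lambda_1$, and so $\epsilon\approx-\zeta/\lambda_1$.

Finally $\lambda_1\approx\lambda^{q^{n-1}}$ and $\pi\approx-\lambda^e$. The resulting exponent of $\lambda$ in $\pi^{-v}\epsilon$ is $Q-q^{n-1}-e(v-l)=-Qm$. \qed

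\subsection{Proof of Lemma~\ref{L:Int}}
Work modulo $Y^n$, and let a superscript $(q)$ raise the coefficients of a polynomial in $Y$ to the $q$-th power. The polynomial $\omega=\sum_{i<n}\lambda_{i+1}Y^i$ satisfies $\omega^{(q)}=(Y-\pi)\omega$. Hence $\tilde\omega^{(q)}=(Y-\pi-\pi\epsilon)\tilde\omega$. Write $\tilde\omega/\omega=1+\sum_{i\geq0}g_iY^i$, where the $g_i\in T_m$ have no constant term. Dividing the two equations gives
\begin{equation}\label{e:gi}
g_i^q-g_i=\epsilon\pi^{-i}+\epsilon\sum_{j=0}^i\pi^{j-i}g_j\qquad(0\leq i<n).
\end{equation}
If $A\in T_m$ has no constant term, then $\ord A\geq\ord(A^q-(1+\epsilon)A)$. This is clear for $\ord A\neq0$, and for $\ord A=0$ it holds because the reduction of $A$ is a nonconstant polynomial. By induction, (\ref{e:gi}) now gives $\ord g_i\geq v-i$. So the last term of (\ref{e:gi}) has valuation at least $2v-i$, and it is small for $i<2v$. Therefore $\beta\pi^{-i}\epsilon\sim(\beta g_i)^q-\beta g_i\sim0$. \qed

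\subsection{Proof of Lemma~\ref{L:Var}}
Consider one summand $yx'$ of $z$, with $y=y(x)$. Since $\tilde\pi=\pi(1+\epsilon)$,
$$\ord\delta x\geq v-a>0,\qquad\ord(\delta x-\epsilon Dx)\geq2v-a>a,$$
and likewise for $x'$. The series $\delta y$ has no constant term and satisfies $\wp(\delta y)=\delta x$. Hence $\delta y=-\sum_{r\geq0}(\delta x)^{p^r}$, which is small. It follows that
$$\delta(yx')\sim y\,\delta x'+x'\,\delta y.$$
For every $N$ we have $y=\sum_{r=1}^Nx^{1/p^r}+y^{1/p^N}$, and $\ord y\geq-a/p$. Take $N$ large. Discarding small terms and using $A^p\sim A$, we obtain
\begin{align*}
y\,\delta x'&\sim\epsilon\,Dx'\sum_{r=1}^Nx^{1/p^r},\\
x'\,\delta y&\sim-\sum_{r=0}^Nx'(\delta x)^{p^r}\sim-\sum_{r=0}^N(x')^{1/p^r}\delta x\sim-\epsilon\,Dx\sum_{r=0}^N(x')^{1/p^r}.
\end{align*}
The term $\epsilon x'Dx$ with $r=0$ is $\sim0$ by Lemma~\ref{L:Int}, because $2a<2v$. Summing, we find $\delta z\sim\epsilon\sum_{r=1}^N\Omega_r(\theta)$. All terms on the right are small except $c\pi^{-v}\epsilon$. \qed

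\section{Proof of Theorem~\ref{T:Comb}}\label{s:Comb}
Let $\mathcal P$ be the space of all finitely supported $\FF_q$-valued functions on cells, and let $\one_\cc$ be the indicator function of $\cc$. The last expression in (\ref{e:Omega}) extends $\Omega$ to an $\FF_q$-linear map on $\mathcal P$. The \emph{weight} of $(a,b,i)$ is $a+b$. The first lemma solves our problem without the constraint (\ref{e:Mirror}), and the second allows us to impose the constraint.

\begin{Lemma}\label{L:Newton}
For each cell $\cc=(a,b,i)$ there is $N_\cc\in\mathcal P$ such that $\Omega(N_\cc)$ has top term $\pm a\pi^{-\gamma(\cc)}$, and such that $N_\cc-\one_\cc$ is supported on cells of smaller weight with third entry $i$.
\end{Lemma}

\begin{Lemma}\label{L:Mirror}
(i) If $\cc$ is dominant and $\cc\neq\cc^*$, then $\gamma(\cc^*)<\gamma(\cc)$.

(ii) If $\cc'$ has the same third entry as $\cc$ and smaller weight, then $\gamma(\cc')<\gamma(\cc)$ or $\gamma(\cc'^*)<\gamma(\cc^*)$.
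\end{Lemma}

\subsection{Deduction of the theorem from the lemmas}
The $N_\cc$ form a basis of $\mathcal P$, which is unitriangular with respect to weight. For $\cc\neq\cc^*$ and $\mu\in\FF_q$, or for $\cc=(a,a,d/2)$ and $\mu\in C(\cc)$, let $\theta_{\cc,\mu}$ be the unique element of $\Theta$ supported on $\{\cc,\cc^*\}$ with value $\mu$ at $\cc$.

Fix a dominant cell $\cc=(a,b,i)$ and $0\neq\mu\in C(\cc)$. Call a cell \emph{bad} if its third entry is $i$ or $i^*$, its weight is less than $a+b$, and its level is at least $\gamma(\cc)$. By Lemma~\ref{L:Mirror}, a cell and its mirror are never both bad. In particular no bad cell is its own mirror.

Expand $\theta_{\cc,\mu}$ in the basis $(N_{\cc'})$, and run through the bad cells in order of decreasing weight. At the bad cell $\cc'$, subtract the element $\theta_{\cc',\mu'}$ which removes the current coefficient of $N_{\cc'}$. The only other coefficients affected are that of $N_{\cc'^*}$, which is not bad, and those of smaller weight. Only the third entries $i$ and $i^*$ ever appear. We arrive at an element $\theta'_{\cc,\mu}\in\Theta$ which differs from $\theta_{\cc,\mu}$ only in smaller weight and whose expansion involves no bad cell. By Lemma~\ref{L:Newton} and Lemma~\ref{L:Mirror}(i), the top term of $\Omega(\theta'_{\cc,\mu})$ is $\pm a\mu\pi^{-\gamma(\cc)}$, with a sign independent of $\mu$. So all the top terms named in the theorem occur.

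Conversely, every set $\{\cc,\cc^*\}$ other than the $\{(a,a,d)\}$ contains exactly one dominant cell. By descending induction on weight, each nonzero $\theta\in\Theta$ is therefore a sum of elements $\theta'_{\cc,\mu}$ with distinct dominant cells $\cc$. These cells have distinct levels by \S\ref{ss:Cells}. So the top term of $\Omega(\theta)$ is that of a single summand. \qed

\subsection{Proof of Lemma~\ref{L:Newton}}
Let $a_r$, $b_r$, $Q_r$ and $j$ be as in \S\ref{ss:Cells}. For an integer $s$ consider the Laurent polynomial
$$S(x,y)=y^s\det\begin{pmatrix}
x^{a_0}&\cdots&x^{a_j}\\
y^{Q_0a_0}&\cdots&y^{Q_0a_j}\\
\vdots&&\vdots\\
y^{Q_{j-1}a_0}&\cdots&y^{Q_{j-1}a_j}
\end{pmatrix}=\sum_{l=0}^jx^{a_l}P_l(y).$$
By the strict rearrangement inequality, the minor of $x^{a_l}$ has a unique term of highest degree, namely its diagonal term. That degree is
$$n_l=\sum_{r<l}Q_ra_r+\sum_{l\leq r<j}Q_ra_{r+1}.$$
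We have $n_{l+1}-n_l=b_{l+1}-b_l$. Take $s=b-n_0$. Then the highest term of $P_l$ is $(-1)^ly^{b_l}$, and all exponents in $P_l$ are congruent to $b$ modulo $p$.

For $0\leq l\leq j$ and $b'\in\AAA$, let $N_\cc[a_l,b',i]$ be $a/a_l$ times the coefficient of $y^{b'}$ in $P_l$. Let $N_\cc$ vanish elsewhere. Since $Q_l>1$, the numbers $a_l+b_l$ strictly decrease with $l$. So $N_\cc-\one_\cc$ has the required support.

The series $\Omega_r(N_\cc)$ is zero unless $p^r=Q_t$ for some $t\geq0$. In that case it equals
$$-a\,S(\pi^{-1},\pi^{-1/Q_t})$$
up to the terms coming from negative powers of $y$. Those terms are multiples of powers $\pi^{-v}$ with $v<a_j<\gamma(\cc)$, so they do not matter. If $t<j$, the determinant has two equal rows and vanishes. If $t\geq j$, the numbers $a_l+b_l/Q_t$ strictly increase for $0\leq l\leq j$, since their successive differences are $(a_{l+1}-a_l)(1-Q_l/Q_t)$. The top term for such $t$ is thus $\pm a\pi^{-a_j-b_j/Q_t}$. The case $t=j$ dominates, and by (\ref{e:Level}) it gives $\pm a\pi^{-\gamma(\cc)}$. \qed

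\subsection{Proof of Lemma~\ref{L:Mirror}}
Write $\cc=(a,b,i)$ and $v=\gamma(\cc)$, so that $\rho_{a,i}(v)=b$.

(i) We must show that $\rho_{b,i^*}(v)>a$. If $a=b$, then $i^*=d-i>i$ and this is clear. If $a>b$, split the integral at $a$. For $s>a$ the set $\AAA\cap(b,s]$ is strictly larger than $\AAA\cap(a,s]$. Therefore
$$\rho_{b,i^*}(v)\geq p^{i^*}(a-b)+p^{i^*-i}qb\geq p(a-b)+pb>a.$$

(ii) Write $\cc'=(a',b',i)$. Either $a'<a$ or $b'<b$. The statement is unchanged when both cells are replaced by their mirrors, so we may assume that $a'<a$. Splitting the integral at $a$ again,
$$\rho_{a',i}(v)\geq p(a-a')+\rho_{a,i}(v)>a-a'+b>b'.$$
Hence $\gamma(\cc')<v$. \qed

\end{document}
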